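# Lévy bandits with good and bad news and with correlated arms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen and Solan solved the bandit problem with one safe arm and one Lévy arm of unknown binary type, assuming that every jump is good news. We solve it for every pair of Lévy processes with finite means, and determine exactly when the optimal strategy is unique and when smooth fit holds. The solution is a special case of an index theorem for correlated arms: if the one-shot choice of an arm is solved by an index rule in the likelihood ratios, then the bandit problem is solved by the same rule, after each likelihood ratio is multiplied by an explicit constant. This covers two risky arms with any joint prior, and any number of arms with two common payoff levels and an exchangeable prior.

## 1. Introduction

### Known results

In Cohen and Solan [CS], a safe arm pays at rate $\varrho$. A risky arm pays according to one of two Lévy processes, with means $\mu_0<\varrho<\mu_1$ and Lévy measures $\nu_0,\nu_1$. Their main theorem gives the optimal cut-off and the value. It assumes finite variances, that $\nu_1-\nu_0$ is finite, and that $\nu_0\le\nu_1$, so that no jump is bad news. They leave bad news open, and they expect it to destroy smooth fit.

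Keller and Rady [KR] treat bad news from a single Poisson process and find a kink in the value function. Fryer and Harms [FH] prove, in a more general model with one risky arm, that stopping rules are optimal and are described by an index of Gittins' form. Hörner, Klein and Rady [HKR] still exclude bad-news jumps in order to have an explicit solution.

For independent arms driven by known Lévy processes, Kaspi and Mandelbaum [KM1] express the Gittins index through the Wiener–Hopf factorization. In discrete time, Keener used ladder variables to solve two arms with two states of nature [K1] and independent two-type arms [K2].

Several results concern arms that share the same two distributions. The myopic rule is then optimal for two arms of opposite types (Feldman [Fe]), when exactly one arm differs from the others (Rodman [Ro]; see also [NR]), and for independent arms under geometric discounting (Banks and Sundaram [BS]).

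### What is new

1. **The problem of [CS] is solved in full** (Theorem 3). Let $r$ be the discount rate and $d(t)$ the total variation distance between the two laws of the payoff path on $[0,t]$. The cut-off is always given by
$$
\frac{p^*}{1-p^*}=\frac{\varrho-\mu_0}{\mu_1-\varrho}\,
\exp\Big(-\int_0^\infty e^{-rt}\,\frac{d(t)}{t}\,dt\Big).
$$
We also give the value, and necessary and sufficient conditions for uniqueness and for smooth fit.

2. **An index theorem that does not require independence** (Theorems 1 and 2). It solves the two-armed problem when both arms are risky and the prior on the four states is arbitrary. It also solves $N$-armed problems such as "exactly $k$ arms are good", with different signal laws on different arms.

3. **Every finite horizon** (Theorem 4). For identical arms with an exchangeable prior, the myopic rule is optimal for all horizons at once.

Items 2 and 3 also hold in discrete time (Section 8). To my knowledge they are new there too, apart from the special cases cited above.

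The integral in item 1 is the continuous-time counterpart of the Spitzer series in [K1]. The use of the running minimum at an exponential time comes from Darling, Liggett and Taylor [DLT] and Mordecki [Mo]. The link between smooth fit and regularity comes from Alili and Kyprianou [AK]. The construction of the index strategy follows [Ma, KM2], and identity (8) below is a form of Whittle's product formula [Wh].

## 2. Model and results

There are $N$ arms. The vector of types $\theta\in\{0,1\}^N$ has an arbitrary prior $\pi$. Given $\theta$, the processes $X^1,\dots,X^N$ are independent real Lévy processes, and $X^i$ has law $P^i_{\theta_i}$. We write $\mathbb E^\theta$ for expectation under these laws, even when $\pi(\theta)=0$. An arm with $P_0^i=P_1^i$ is allowed.

**Standing assumption.** For each $i$, the laws $P^i_0$ and $P^i_1$ of the path on $[0,1]$ are not mutually singular.

By independence of increments, laws that are singular on $[0,1]$ are singular on every $[0,\delta]$. The assumption therefore excludes only types that are revealed instantly.

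For $s\in[0,\infty)^N$, let $\mathcal F_s=\sigma(X^i_u:u\le s_i,\ i\le N)$, completed by the sets that are null for every $\theta$. A *strategy* is a family of nonnegative nondecreasing processes $K^i$ with
$$
\sum_iK^i_t=t,\qquad \{K^i_t<s_i\text{ for all }i\}\in\mathcal F_s .
$$
Here $K_t^i$ is the time spent on arm $i$ up to time $t$. This class contains the strategies of [CS].

Arm $i$ has expected payoff rate $g_i(\theta)\in\mathbb R$, and only the processes $X^i$ are observed. For $r>0$ we maximize
$$
J(K)=\mathbb E\sum_i\int_0^\infty re^{-rt}g_i(\theta)\,dK^i_t .
$$
When $g_i(\theta)$ is the mean of $X^i_1$, optional stopping and integration by parts show that $J(K)$ is the expected discounted payoff $\mathbb E\sum_i\int re^{-rt}\,dX^i(K^i_t)$ used in [CS].

Let $\Lambda^i_t\in[0,\infty]$ be the likelihood ratio of $P_1^i$ to $P_0^i$ on $[0,t]$, and let $m^i_t=\inf_{u\le t}\Lambda^i_u$. Let $d_i(t)=\sup_B|P^i_1(B)-P^i_0(B)|$, where $B$ ranges over events determined by the path on $[0,t]$. Take exponential times $\xi_1,\dots,\xi_N$ of rate $r$, independent of each other and of everything else. Define
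$$
G_i=\exp\Big(\int_0^\infty e^{-rt}\frac{d_i(t)}t\,dt\Big),\qquad Z_i=G_i\,m^i_{\xi_i}. \tag{1}
$$
Finally, for $z\in[0,\infty)^N$, put
$$
F_i(z)=\sum_\theta\pi(\theta)g_i(\theta)\prod_jz_j^{\theta_j}.
$$
Up to a factor common to all arms, $F_i(z)$ is the posterior mean payoff of arm $i$ when the likelihood ratios are $z$.

**Condition (I).** There are nondecreasing functions $\phi_i:[0,\infty)\to[-\infty,\infty]$ such that, for every $z$, the arm $I(z)=\min\operatorname{argmax}_i\phi_i(z_i)$ maximizes $F_i(z)$.

This condition involves neither the Lévy laws nor the discount rate.

The *index strategy* $K^*$ lists the pairs $(i,u)$, where $u\ge0$ is arm $i$'s own time, in decreasing order of $\phi_i(G_im^i_u)$. Ties go to the smaller $i$, then to the smaller $u$. It plays the pairs in this order; Lemma 2 gives the construction. An arm is never interrupted while its likelihood ratio is above its running minimum. This is the usual continuous-time meaning of "play an arm with the largest current index $\phi_i(G_i\Lambda^i)$".

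**Theorem 1.** The constants $G_i$ are finite. Under (I), the index strategy is optimal and
$$
\sup_KJ(K)=\mathbb E^{\mathbf 0}\max_iF_i(Z_1,\dots,Z_N). \tag{2}
$$
The $Z_i$ are independent, take values in $[0,G_i]$, and have laws determined by
$$
\mathbb E^{\mathbf 0}Z_i^s=G_i^s\exp\Big(-\int_0^\infty e^{-rt}\,\mathbb E^{\mathbf 0}\big[(1-(\Lambda^i_t)^s)^+\big]\frac{dt}t\Big),\qquad s>0. \tag{3}
$$

**Theorem 2.** Theorem 1 applies in each of the following cases.

**(a) Two arms with any prior.** Let $N=2$ and $g_i(\theta)=\mu^i_{\theta_i}$. Put $c_\theta=\pi(\theta)(\mu^1_{\theta_1}-\mu^2_{\theta_2})$ and
$$
Q(z_1,z_2)=c_{00}+c_{10}z_1+c_{01}z_2+c_{11}z_1z_2 .
$$
Either one arm is weakly better in all four states, or the types can be labelled so that
$$
c_{10}\ge0\ge c_{01},\qquad c_{00}c_{11}\ge c_{10}c_{01}. \tag{4}
$$
With this labelling (I) holds. The index rule chooses arm 1 when $Q(G_1\Lambda^1,G_2\Lambda^2)>0$ and arm 2 when this quantity is negative.

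**(b) Exchangeable priors and their tilts.** Let $g_i(\theta)=\mu_{\theta_i}$ with $\mu_1>\mu_0$, and let
$$
\pi(\theta)=h(\theta_1+\dots+\theta_N)\prod_iw_i^{\theta_i},\qquad h\ge0,\ w_i\ge0 .
$$
Then it is optimal to play an arm with the largest $w_iG_i\Lambda^i$, whatever $h$ is.

**(c) Independent types.** Let the types be independent, with $\mathbb P(\theta_i=1)=p_i<1$ and $g_i(\theta)=\mu^i_{\theta_i}$, where $\mu^i_0\le\mu^i_1$. Then (I) holds with
$$
\phi_i(z)=\frac{(1-p_i)\mu_0^i+p_i\mu_1^iz}{1-p_i+p_iz}.
$$

To state the result for one risky arm, drop the index $i$. Let $(\eta_k,\sigma_k,\nu_k)$ be the triplet of $P_k$, with truncation function $x1_{|x|\le1}$. The standing assumption is equivalent to
$$
\sigma_0=\sigma_1=\sigma,\qquad \int\big(\sqrt{d\nu_1}-\sqrt{d\nu_0}\big)^2<\infty,\qquad
\eta_1-\eta_0-\int_{|x|\le1}x\,(\nu_1-\nu_0)(dx)=\sigma\gamma
$$
for some $\gamma\in\mathbb R$ ([Ne]; [JS, Ch. IV, §4]). We take $\gamma=0$ if $\sigma=0$.

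Let $\rho=d\nu_1/d\nu_0\in[0,\infty]$. The rates of conclusive news, $\kappa_0=\nu_0(\rho=0)$ and $\kappa_1=\nu_1(\rho=\infty)$, are finite. Let $\Pi$ be the image under $\log\rho$ of $\nu_0$ restricted to $\{\rho\notin\{0,1,\infty\}\}$. When $\nu_1-\nu_0$ has finite total variation, let $\bar\nu$ be its total mass.

**Theorem 3.** Consider one safe arm and one risky arm with $\mu_0<\varrho<\mu_1$ and prior $p=\mathbb P(\theta=1)\in(0,1)$. Put
$$
a=p(\mu_1-\varrho),\qquad b=(1-p)(\varrho-\mu_0),\qquad
p^*=\frac{\varrho-\mu_0}{\varrho-\mu_0+G(\mu_1-\varrho)} .
$$

1. It is optimal to play the risky arm until the posterior is at most $p^*$, and the safe arm thereafter. The value is
$$U(p)=\varrho+E_0(aZ-b)^+,$$
and $U(p)>\varrho$ exactly when $p>p^*$.

2. The optimal strategy is a.s. unique if and only if $U$ is differentiable at $p$. This holds if and only if $P_0(aZ=b)=0$.

3. The right derivative at the cut-off is
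$$
U'(p^*+)=\frac{\varrho-\mu_0}{p^*}\exp\Big(-\int_0^\infty e^{-rt}P_0(\Lambda_t<1)\frac{dt}t\Big).
$$
Smooth fit, meaning $U'(p^*+)=0$, holds if $\gamma\ne0$ or if $\nu_1-\nu_0$ has infinite total variation. Otherwise it holds when $\bar\nu>0$ and fails when $\bar\nu<0$. In the remaining case $\bar\nu=0$, it holds if and only if
$$
\int_{(-1,0)}\frac{|x|\,\Pi(dx)}{|x|+\int_0^{|x|}\Pi((y,\infty))\,dy}=\infty. \tag{5}
$$

If the standing assumption fails, the type can be learned at arbitrarily small cost, so $U(p)=p\mu_1+(1-p)\varrho$. This corresponds to $G=\infty$ and $p^*=0$. Hence every pair of Lévy processes with finite means $\mu_0<\varrho<\mu_1$ is covered.

Part 3 shows that, contrary to the expectation in [CS], bad news need not destroy smooth fit. An informative Brownian component always preserves it.

**Theorem 4.** In Theorem 2(b), suppose that all arms have the same pair of laws $(P_0,P_1)$. Then the myopic strategy, which is the index strategy for $w_i\Lambda^i$, maximizes $\mathbb E\sum_i\mu_{\theta_i}K^i_T$ for every $T>0$.

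## 3. The likelihood ratio of one arm

Stopping times refer to the right-continuous filtration of the arm. We use three standard facts.

**(F1) Density process** ([Sa, §33], applied after removing the conclusive jumps). Let $\zeta$ be the time of the first jump with $\rho\in\{0,\infty\}$. There is a process $L$, Lévy under both laws, with $\Lambda_t=e^{L_t}$ for $t<\zeta$. Under $P_k$, the time $\zeta$ is exponential with rate $\kappa_k$ and independent of $L$. From time $\zeta$ on, $\Lambda=0$ under $P_0$ and $\Lambda=\infty$ under $P_1$. For a stopping time $\tau$ and an event $B$ observable at $\tau$,
$$
P_1(B,\ \tau<\zeta)=E_0[\Lambda_\tau;\ B,\ \tau<\infty]. \tag{6}
$$
Under $P_0$, the process $L$ has Gaussian variance $\gamma^2$ and Lévy measure $\Pi$. It has bounded variation exactly when $\gamma=0$ and $\nu_1-\nu_0$ has finite total variation. Its drift is then $-\bar\nu$.

**(F2) Wiener–Hopf factorization** ([Sa, §§45–46]). Let $L$ be a Lévy process with running infimum $\underline L$, and let $\xi'$ be an independent exponential time of rate $q$. Then $\underline L_{\xi'}$ and $L_{\xi'}-\underline L_{\xi'}$ are independent, and
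$$
Ee^{s\underline L_{\xi'}}=\exp\Big(-\int_0^\infty e^{-qt}E(1-e^{sL_t})^+\frac{dt}t\Big),\qquad s>0.
$$
If $L$ has no negative jumps and is not nondecreasing, then $-\underline L_{\xi'}$ is exponential. Its rate is the unique $\alpha>0$ with $\log Ee^{-\alpha L_1}=q$.

**(F3) Regularity** (Rogozin, Shtatland and Bertoin; see [Ky, Theorem 6.5]). A Lévy process with Lévy measure $\Pi$ enters $(-\infty,0)$ immediately a.s. in exactly three cases: unbounded variation; bounded variation with negative drift; bounded variation with zero drift and (5). The usual statement omits $|x|$ from the denominator of (5). Our form follows by adding an independent unit-rate Poisson process, which does not change the initial behaviour.

**Lemma 1.**

(a) $G<\infty$, formula (3) holds, and $E_0Z=1$.

(b) $E_1f(Z)=E_0[Zf(Z)]$ for every bounded Borel $f$.

(c) Let $\tau$ be a stopping time, $f\ge0$ a Borel function, and $\tilde f(x)=E_0f(xZ)$. Then
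$$
E_0\Big[1_{\tau<\xi}\,f\Big(G\inf_{\tau\le u\le\xi}\Lambda_u\Big)\Big]=E_0\big[e^{-r\tau}\tilde f(\Lambda_\tau);\ \tau<\infty\big].
$$

*Proof.* Let $q=r+\kappa_0$, and let $\xi'$ be an independent exponential time of rate $q$. By (F1), for bounded $f$ with $f(0)=0$,
$$
E_0f(m_\xi)=\frac rq\,E_0f\big(e^{\underline L_{\xi'}}\big). \tag{7}
$$

(a) We have
$$
\frac rq=\exp\Big(-\int_0^\infty e^{-rt}(1-e^{-\kappa_0t})\frac{dt}t\Big)
$$
and
$$
E_0(1-\Lambda_t^s)^+=1-e^{-\kappa_0t}+e^{-\kappa_0t}E_0(1-e^{sL_t})^+ .
$$
With (7) and (F2), these give
$$
E_0m_\xi^s=\exp\Big(-\int_0^\infty e^{-rt}E_0(1-\Lambda^s_t)^+\frac{dt}t\Big).
$$
Since $E_0(1-\Lambda_t)^+=d(t)$, the case $s=1$ reads $E_0m_\xi=1/G$. This number is positive by (7).

(b) Under $P_1$ we have $m_\xi=\exp\underline L_{\xi\wedge\zeta}$ a.s. The time $\xi\wedge\zeta$ is exponential with rate $r+\kappa_1$ and independent of $L$. Using (6),
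$$
\begin{aligned}
E_1f(m_\xi)&=(r+\kappa_1)\int_0^\infty e^{-rt}E_1[f(m_t);\,t<\zeta]\,dt\\
&=(r+\kappa_1)\int_0^\infty e^{-rt}E_0[\Lambda_tf(m_t)]\,dt
=\frac{r+\kappa_1}q\,E_0\big[e^{L_{\xi'}}f(e^{\underline L_{\xi'}})\big].
\end{aligned}
$$
By the independence in (F2) and by (7), this equals $C\,E_0[m_\xi f(m_\xi)]$, with $C$ independent of $f$. Taking $f=1$ gives $C=G$.

(c) Apply the strong Markov property at $\tau$ and the lack of memory of $\xi$. ∎

## 4. Proof of Theorem 1

### 4.1 The payoff of the index strategy

Let $M_i(u)$ be nonincreasing in $u$ and adapted to arm $i$. Write $(j,v)\prec(i,u)$ if $(-M_j(v),j,v)$ precedes $(-M_i(u),i,u)$ lexicographically. This is a total order, and within each arm it is the order of time. Define
$$
C_i(u)=\sum_j\operatorname{Leb}\{v:(j,v)\prec(i,u)\},\qquad K^i_t=\operatorname{Leb}\{u:C_i(u)<t\}.
$$
Thus $C_i(u)\in[u,\infty]$ is the calendar time at which the pair $(i,u)$ is played.

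**Lemma 2.** $K$ is a strategy. Let $(k,\xi_k)$ be the first of $(1,\xi_1),\dots,(N,\xi_N)$ in the order $\prec$. For fixed paths of the arms and Borel $f\ge0$,
$$
\sum_i\int_0^\infty re^{-rt}f(i,K^i_t)\,dK^i_t=E_\xi f(k,\xi_k), \tag{8}
$$
where $E_\xi$ averages over the exponential times only.

*Proof.* Fix $t$ and a small $\varepsilon>0$. The first of the pairs $(i,K^i_t+\varepsilon)$ has calendar time at least $t$ and at most $\sum_j(K^j_t+\varepsilon)$. The last of the pairs $(i,K^i_t-\varepsilon)$ with $K^i_t>0$, if there is one, has calendar time less than $t$ and at least $\sum_j(K^j_t-\varepsilon)$. Hence $\sum_iK^i_t=t$.

The event $\{K^i_t<s_i\text{ for all }i\}$ is the union of the events $\{\min_iC_i(u_i)\ge t\}$ over rational vectors with $0\le u_i<s_i$. The minimum is attained at the first of the pairs $(i,u_i)$. Every predecessor $(j,v)$ of that pair has $v<u_j$. So the minimum is $\mathcal F_u$-measurable, and $K$ is a strategy.

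The function $C_i$ is strictly increasing where finite, and $dK^i$ is the image of Lebesgue measure under it. The $i$th term on the left of (8) is therefore
$$
\int_0^\infty re^{-rC_i(u)}f(i,u)\,du=\int_0^\infty re^{-ru}f(i,u)\prod_{j\ne i}P_\xi\big((i,u)\prec(j,\xi_j)\big)\,du .
$$
This equals $E_\xi[f(k,\xi_k);\,k=i]$. ∎

The index strategy $K^*$ is the case $M_i(u)=\phi_i(G_im^i_u)$, in which $k=I(Z)$. By (8), Lemma 1(b) and (I),
$$
J(K^*)=\sum_\theta\pi(\theta)\,\mathbb E^\theta g_{I(Z)}(\theta)
=\mathbb E^{\mathbf 0}\sum_\theta\pi(\theta)g_{I(Z)}(\theta)\prod_jZ_j^{\theta_j}
=\mathbb E^{\mathbf 0}\max_iF_i(Z).
$$
It remains to show that no strategy does better.

### 4.2 Reduction to a time grid

A *$\delta$-strategy* chooses an arm at each time $n\delta$, using the observations made so far, and plays only that arm until $(n+1)\delta$.

**Lemma 3.** For every strategy $K$ there is a $\delta$-strategy $\tilde K$ with $|\tilde K^i_t-K^i_t|\le N\delta$ for all $i$ and $t$, a.s.

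*Proof.* Call the interval $[n\delta,(n+1)\delta]$ of arm $i$'s own time the block $(i,n)$. Give it the starting time $\inf\{t:K^i_t\ge n\delta\}$. Let $\tilde K$ play the blocks with finite starting times in the order of those times, with ties going to the smaller $i$.

The first $N$ blocks are the blocks $(i,0)$. Suppose that $n_i\ge1$ blocks of each arm $i$ have been played, and put $s_i=n_i\delta$. The next arm is the first $i$ for which $K^i$ reaches $s_i$. By the definition of a strategy, the event $\{K^i_t<s_i\text{ for all }i\}$ and the value of $K_t$ on it are $\mathcal F_s$-measurable. Since $K$ is continuous, the next arm is also $\mathcal F_s$-measurable. So $\tilde K$ is a $\delta$-strategy.

Exactly $\lfloor K^i_t/\delta\rfloor+1$ blocks of arm $i$ have starting time at most $t$. The strategy $\tilde K$ completes all these blocks at a time $t'\in[t,t+N\delta]$, and $0\le\tilde K^i_{t'}-K^i_t\le\delta$. The bound follows. ∎

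Since $\int re^{-rt}dK^i_t=\int r^2e^{-rt}K^i_t\,dt$, we get $J(\tilde K)\to J(K)$ as $\delta\to0$. It suffices to bound the payoff of $\delta$-strategies.

### 4.3 The upper bound

To allow for conclusive news, we keep both likelihoods of each arm. For $y=(y_i(0),y_i(1))_{i\le N}\in[0,\infty)^{2N}$, put
$$
\pi_y(\theta)=\pi(\theta)\prod_iy_i(\theta_i),\qquad |\pi_y|=\sum_\theta\pi_y(\theta),\qquad
\hat F_i(y)=\sum_\theta\pi_y(\theta)g_i(\theta).
$$
Let $y\cdot z$ be obtained from $y$ by multiplying each $y_i(1)$ by $z_i$. Define
$$
W(y)=\mathbb E^{\mathbf 0}\max_j\hat F_j(y\cdot Z),\qquad D_i=\max_j\hat F_j-\hat F_i .
$$
The key point is that the loss $D_i$, as a function of arm $i$'s likelihoods, is either linear or the payoff of a put option.

**Lemma 4.** Assume (I), and fix $i$ and $(y_j)_{j\ne i}$. There are $b\ge0$ and $a\in\mathbb R$ such that $D_i(y)=(b\,y_i(0)-a\,y_i(1))^+$ for all $y_i$.

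*Proof.* First let $y_j=(1,z_j)$ for all $j$. Let $k$ be the smallest maximizer of $\phi_j(z_j)$ over $j\ne i$. For every $z_i$ we have $I(z)\in\{i,k\}$. Hence $D_i=(F_k-F_i)^+=(b-az_i)^+$, where $a$ and $b$ do not depend on $z_i$.

If $b<0$, then $k$ does not maximize $F$ at $z_i=0$, so $I(z)=i$ there. Since $\phi_i$ is nondecreasing, $I(z)=i$ for all $z_i$. Then $D_i\equiv0$, and we take $a=b=0$.

Homogeneity in each $y_j$ gives the claim when all $y_j(0)>0$. The coefficients obtained are either zero or coefficients of some $\hat F_k-\hat F_i$, so they are locally bounded. The general case follows by taking limits along a subsequence. ∎

Let $R_i=(P^i_0+P^i_1)/2$ on paths over $[0,\delta]$, and let $\ell_0,\ell_1$ be the densities of $P_0^i,P_1^i$ with respect to $R_i$. For a function $H$ of $y$, let $S_iH(y)$ be the $R_i$-expectation of $H$ after $y_i$ is replaced by $(y_i(0)\ell_0,y_i(1)\ell_1)$. The operator $S_i$ fixes functions that are linear in $y_i$.

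We claim that for every $i$,
$$
W\ge(1-e^{-r\delta})\hat F_i+e^{-r\delta}S_iW. \tag{9}
$$

The $Z_j$ are independent with mean one, and $\hat F_i$ is multilinear. Therefore
$$
W(y)-\hat F_i(y)=\mathbb E^{\mathbf 0}D_i(y\cdot Z).
$$
Condition on $(Z_j)_{j\ne i}$. By Lemma 4, the right side is an average of functions
$$
H(y_i)=E_0\big(b\,y_i(0)-a\,y_i(1)Z_i\big)^+,\qquad b\ge0 .
$$
If $a\le0$, then $H$ is linear and nonnegative, so $e^{-r\delta}S_iH\le H$.

If $a>0$, then $H$ is homogeneous and vanishes when $y_i(0)=0$. Hence $S_iH(y_i)=E_0H(y_i(0),y_i(1)\Lambda^i_\delta)$. Lemma 1(c) gives
$$
e^{-r\delta}S_iH(y_i)=E_0\Big[1_{\delta<\xi_i}\Big(b\,y_i(0)-a\,y_i(1)\,G_i\inf_{\delta\le u\le\xi_i}\Lambda^i_u\Big)^+\Big]\le H(y_i). \tag{10}
$$
Averaging yields $W-\hat F_i\ge e^{-r\delta}S_i(W-\hat F_i)$, which is (9).

Now fix a $\delta$-strategy, and let $i_n$ be its choice at time $n\delta$. Use the reference law $\tilde{\mathbb E}$ under which all blocks are independent and those of arm $i$ have law $R_i$. Let $y^n_i(k)$ be the product of $\ell_k$ over the blocks of arm $i$ seen by time $n\delta$. In state $\theta$, the observed history has density $\prod_iy_i^n(\theta_i)$. The payoff is therefore
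$$
\tilde{\mathbb E}\sum_{n\ge0}(1-e^{-r\delta})e^{-rn\delta}\hat F_{i_n}(y^n).
$$
Iterate (9). The remainder $e^{-rn\delta}\tilde{\mathbb E}W(y^n)$ tends to zero, because $|W(y)|\le\max|g|\cdot|\pi_y|$ and $\tilde{\mathbb E}|\pi_{y^n}|=1$. So the payoff is at most $W(y^0)=\mathbb E^{\mathbf 0}\max_iF_i(Z)$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

**(a)** If one arm is weakly better in all four states, constant indices satisfy (I). Otherwise, label the types so that $\mu^i_1\ge\mu^i_0$. Then $c_{10}\ge0\ge c_{01}$.

If the second inequality in (4) fails, then $c_{00}c_{11}<0$. Exchange the labels of arm 2 if $c_{00}<0<c_{11}$, and those of arm 1 if $c_{11}<0<c_{00}$. The first part of (4) still holds, and the two products are exchanged. So (4) holds.

Under (4), the function $Q=F_1-F_2$ has two properties:

- if $Q(z)>0$, then $Q$ stays positive as $z_1$ increases;
- if $Q(z)<0$, then $Q$ stays negative as $z_2$ increases.

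For the first, suppose that $Q(z)>0$ and that the slope $c_{10}+c_{11}z_2$ is negative. Then
$$
c_{00}>-c_{01}z_2\ge0,\qquad -c_{11}z_2>c_{10}\ge0,\qquad z_2>0.
$$
Multiplying gives $c_{00}c_{11}<c_{10}c_{01}$, contrary to (4). The second property follows by exchanging the arms.

Put $\phi_1(z_1)=z_1$ and $\phi_2(z_2)=\sup\{x\ge0:Q(x,z_2)<0\}$, with $\sup\emptyset=0$. By the second property, $\phi_2$ is nondecreasing. If $z_1\ge\phi_2(z_2)$, then $Q(z)\ge0$ by continuity. If $z_1<\phi_2(z_2)$, then $Q(z)\le0$ by the first property. This is (I).

**(b)** For $k\ne i$, only states with $\theta_k\ne\theta_i$ contribute to $F_k-F_i$. Hence
$$
F_k(z)-F_i(z)=(\mu_1-\mu_0)(w_kz_k-w_iz_i)\sum_{A\not\ni i,k}h(|A|+1)\prod_{l\in A}w_lz_l, \tag{11}
$$
where $A$ ranges over sets of arms containing neither $i$ nor $k$. The sum is nonnegative, so (I) holds with $\phi_i(z)=w_iz$.

**(c)** Here $F_i(z)=\phi_i(z_i)\prod_j(1-p_j+p_jz_j)$, and $\phi_i$ is nondecreasing. ∎

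## 6. Proof of Theorem 3

Condition (I) holds with index $az$ for the risky arm and constant index $b$ for the safe arm. By (2) and $E_0Z=1$,
$$
U(p)=\varrho+E_0(aZ-b)^+=\varrho+a-b+E_0(b-aZ)^+ .
$$
Since $\Lambda$ is right-continuous with $\Lambda_0=1$, the essential supremum of $Z$ is $G$. So $U(p)>\varrho$ exactly when $aG>b$, that is, when $p>p^*$.

**Optimality of the cut-off.** Switching to the safe arm at a stopping time $\tau$ pays
$$
J(\tau)=\varrho+a(1-E_1e^{-r\tau})-b(1-E_0e^{-r\tau}).
$$
By (6) and Lemma 1(c),
$$
\begin{aligned}
U(p)-J(\tau)={}&E_0\big[(b-aZ)^+-1_{\tau<\xi}(b-aZ)\big]\\
&+aG\,E_0\Big[1_{\tau<\xi}\Big(\inf_{\tau\le u\le\xi}\Lambda_u-m_\xi\Big)\Big]
+a\,E_1[e^{-r\tau};\,\tau\ge\zeta].
\end{aligned} \tag{12}
$$
All three terms are nonnegative.

The cut-off time is $\tau^*=\inf\{t:aG\Lambda_t\le b\}$. For this time, the first term vanishes because $\{aZ<b\}\subset\{\tau^*<\xi\}\subset\{aZ\le b\}$ a.s. The second vanishes because $\Lambda_{\tau^*}=m_{\tau^*}$. The third vanishes because $\Lambda=\infty$ from $\zeta$ on under $P_1$. This proves part 1.

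**Uniqueness.** Taking one-sided derivatives under the expectation gives
$$
U'(p+)-U'(p-)=\frac{\varrho-\mu_0}{p}\,P_0(aZ=b). \tag{13}
$$

Suppose that $P_0(aZ=b)>0$. Theorem 1, applied with each of the two numberings of the arms, shows that both $\inf\{t:aGm_t\le b\}$ and $\inf\{t:aGm_t<b\}$ are optimal switching times. They differ a.s. on $\{aZ=b\}$.

Suppose instead that $P_0(aZ=b)=0$, and let $\tau$ be an optimal switching time. The first term of (12) forces $\{\tau<\xi\}=\{\tau^*<\xi\}$ a.s. under $P_0$. Since $\xi$ is independent of the arm and has full support, $\tau=\tau^*$ a.s. under $P_0$. Apply (6) at $\tau\wedge\tau^*$ to get $P_1(\tau\ne\tau^*,\ \tau\wedge\tau^*<\zeta)=0$. On $\{\tau\wedge\tau^*\ge\zeta\}$ both times are $P_1$-a.s. infinite, by the third term of (12). So $\tau=\tau^*$ a.s.

Now take any strategy, and let $K_t$ be its time on the risky arm. Put $C(u)=\inf\{t:K_t\ge u\}$. The process $C(u)-u$ is nondecreasing and adapted, so $\tau_x=\inf\{u:C(u)-u>x\}$ is a stopping time for each $x>0$. By Fubini,
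$$
\int_0^\infty re^{-rt}dK_t=\int_0^\infty re^{-rC(u)}du=\int_0^\infty re^{-rx}(1-e^{-r\tau_x})\,dx .
$$
Thus $J(K)=\int_0^\infty re^{-rx}J(\tau_x)\,dx$. If $K$ is optimal, then $\tau_x=\tau^*$ a.s. for almost every $x$. This means $K_t=t\wedge\tau^*$, and proves part 2.

**Smooth fit.** At $p=p^*$, the event in (13) is $\{m_\xi=1\}$. Dividing (3) by $G^s$ and letting $s\to\infty$ gives the formula for $U'(p^*+)$. The event has probability zero exactly when $L$ enters $(-\infty,0)$ immediately a.s. The criterion now follows from (F1) and (F3). ∎

**The theorem of Cohen and Solan.** Suppose that $\nu_0\le\nu_1$. Then $\kappa_0=0$ and $L$ has no negative jumps. Its drift is determined by $E_0e^{L_1}=e^{-\kappa_1}$, which is a case of (6). By (F2), $m_\xi$ has density $\alpha x^{\alpha-1}$ on $(0,1)$, where $\alpha>0$ solves
$$
\tfrac12\gamma^2\alpha(\alpha+1)+\int\big(\rho^{-\alpha}-1+\alpha(\rho-1)\big)\,d\nu_0+\alpha\kappa_1=r. \tag{14}
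$$
Hence $G=1+1/\alpha$, the optimal strategy is unique, and for $p>p^*$,
$$
U(p)=p\mu_1+(1-p)\mu_0+\frac{(1-p)(\varrho-\mu_0)}{\alpha+1}\Big(\frac{(1-p)p^*}{p(1-p^*)}\Big)^\alpha .
$$
This is the main theorem of [CS]. Our $\gamma^2$ is the coefficient $\beta^2\sigma^2$ in their generator. Their displayed equation for $\alpha$ has $(\mu_1-\mu_0)^2/\sigma^2$ in its place, and the two agree when $\int x\,(\nu_1-\nu_0)(dx)=0$.

**Pure bad news.** The constant $G$ is symmetric in $P_0$ and $P_1$. So when $\nu_1\le\nu_0$ we again have $G=1+1/\alpha$, where $\alpha$ solves (14) with the types exchanged. For Poisson breakdowns at rates $\lambda_0>\lambda_1$, the model of [KR], the equation is
$$
\lambda_1(\lambda_1/\lambda_0)^\alpha-\lambda_1+\alpha(\lambda_0-\lambda_1)=r .
$$

## 7. Proof of Theorem 4

We show that the gap in (9), divided by $r^2$, is the Laplace transform of a positive measure, and then invert the transform.

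We may take $\mu_0=0$ and $\mu_1=1$. Absorb the weights into $y$, so that the prior is the unnormalized measure $h(\sum_j\theta_j)$ and the initial state is $y_j=(1,w_j)$. All $G_j$ equal a common $G(r)$, so the index strategy does not depend on $r$. By (11) it is myopic.

If all $y_j(0)>0$, let $V_T(y)$ be the payoff up to time $T$ of the myopic strategy for $\pi_y$, integrated against $\pi_y$. If some $y_j(0)=0$, then arm $j$ is known to be good, and we set $V_T(y)=T|\pi_y|$. In both cases
$$
W(y)=r^2\int_0^\infty e^{-rT}V_T(y)\,dT\qquad\text{for all }r>0.
$$

Fix $i$, $\delta$ and $y$, and put
$$
\Delta(T)=V_T(y)-(T\wedge\delta)\hat F_i(y)-S_iV_{(T-\delta)^+}(y).
$$
We claim that $\Delta\ge0$. If some $y_j(0)=0$, this is clear, because the two subtracted terms total at most $T|\pi_y|$. Otherwise, by homogeneity, write $y_j=(1,w_j)$ with arbitrary $w_j\ge0$. The function $\Delta$ is Lipschitz, and
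$$
r^2\int_0^\infty e^{-rT}\Delta(T)\,dT=(W-\hat F_i)(y)-e^{-r\delta}S_i(W-\hat F_i)(y). \tag{15}
$$

Define
$$
\psi(x,u)=E_0\Big[(x-w_im_u)^+-1_{u>\delta}\Big(x-w_i\inf_{\delta\le v\le u}\Lambda_v\Big)^+\Big]\ge0 .
$$
This function does not depend on $r$. Let $k$ be the smallest maximizer of $w_jZ_j$ over $j\ne i$. By (11) and the equality in (10), the right side of (15) is
$$
G(r)\,\mathbb E^{\mathbf 0}\Big[\psi(w_km^k_{\xi_k},\xi_i)\sum_{A\not\ni i,k}h(|A|+1)\prod_{l\in A}w_lZ_l\Big].
$$
Write $\mathbb E^A$ for expectation when exactly the arms in $A$ have type 1. By Lemma 1(b), the last expression equals
$$
G(r)\sum_{A\not\ni i}h(|A|+1)\Big(\prod_{l\in A}w_l\Big)\,\mathbb E^A\big[1_{k\notin A}\,\psi(w_km^k_{\xi_k},\xi_i)\big].
$$

Let $\bar K$ be the strategy of Lemma 2 for the arms $j\ne i$, with $M_j=w_jm^j$. It does not depend on $r$. By (8), the expectation under $\mathbb E^A$ is
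$$
r^2\,\mathbb E^A\sum_{j\notin A\cup\{i\}}\int_0^\infty\!\!\int_0^\infty e^{-r(t+u)}\,\psi\big(w_jm^j_{\bar K^j_t},u\big)\,d\bar K^j_t\,du .
$$
This is $r^2$ times the Laplace transform of a positive measure.

By (1), $G(r)$ is the Laplace transform of the positive measure $\sum_{n\ge0}\omega^{*n}/n!$, where $\omega$ has density $d(t)/t$. So the Laplace transform of $\Delta$ is that of a positive measure. Uniqueness of Laplace transforms and continuity give $\Delta\ge0$.

We have shown that $V_T\ge\delta\hat F_i+S_iV_{T-\delta}$ for all $i$ and all $T\ge\delta$. Take $\delta=T/n$ and iterate as in Section 4.3. No $\delta$-strategy earns more than $V_T$ by time $T$. By Lemma 3, no strategy does. ∎

## 8. Discrete time

Suppose that each pull of arm $i$ gives an independent real observation, with an arbitrary law depending on $\theta_i$. Let the discount factor be $\beta\in(0,1)$. Encode the observations as the nonzero jumps of a compound Poisson process of rate 1, and choose $r$ with $\beta=1/(1+r)$. The standing assumption holds automatically.

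A discrete strategy becomes a continuous one by keeping the chosen arm until its next jump. Its payoff is then $(1-\beta)\,\mathbb E\sum_n\beta^ng_{i_n}(\theta)$. The index strategy is of this kind, because the likelihood ratios change only at jumps. Hence Theorems 1 and 2 hold in discrete time.

If $\hat d_i(n)$ is the total variation distance for $n$ observations, then $d_i(t)=\sum_ne^{-t}t^n\hat d_i(n)/n!$. Therefore
$$
G_i=\exp\sum_{n\ge1}\frac{\beta^n\,\hat d_i(n)}n .
$$

Theorem 4 also holds in discrete time, by the proof of Section 7 with the following substitutions.

- Take $\delta=1$, and let $S_i$ update by one observation.
- Replace $\xi_j$ by the number of jumps before $\xi_j$. This equals $n$ with probability $(1-\beta)\beta^n$.
- In (10) and in $\psi$, replace $e^{-r\delta}$ by $\beta$, and the condition "$>\delta$" by "$\ge1$".

Identity (8) becomes $\sum_n(1-\beta)\beta^nf(i_n,u_n)=E_\xi f(k,\xi_k)$, where $u_n$ counts the earlier pulls of arm $i_n$. It follows as before, from $P(\xi_j\ge\ell)=\beta^\ell$. Also $W=(1-\beta)^2\sum_{T\ge1}\beta^{T-1}V_T$.

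The computation after (15) then expresses $\sum_{T\ge1}\beta^{T-1}\Delta(T)$ as $G$ times a power series with nonnegative coefficients. Since $G$ also has nonnegative coefficients, $\Delta(T)\ge0$ for every $T$. Backward induction shows that the myopic rule is optimal for every number of pulls.
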